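\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A (Existence time)}
\newtheorem*{thmB}{Theorem B (Continuation)}
\newtheorem*{prpC}{Proposition C (Sharpness)}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\na}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

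\begin{document}

\title[The spinor flow in dimensions at most four]{The spinor flow in dimensions at most four: existence time and continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spinor flow is the negative gradient flow of $\frac12\int|\na\phi|^2$ on pairs consisting of a metric and a unit spinor. We show that on a closed spin manifold of dimension at most four its lifespan is governed by the first derivative of the spinor. The flow exists for a time $c/\max|\na\phi_0|^2$, where $c$ is universal in dimensions two and three and depends only on an entropy bound in dimension four. At a finite singular time, $\int\max|\na\phi_t|^2\,dt$ diverges. The underlying estimate for $\na\phi_t$ requires the entropy bound in dimension four and is false from dimension six on.
\end{abstract}

\maketitle

\section{Introduction}

Ricci-flat metrics of special holonomy can be recognised by their parallel spinors. For an arbitrary unit spinor $\phi$, the derivative $\na\phi$ plays the role of the intrinsic torsion, and one may try to remove it by a heat flow. Let $M$ be a closed connected spin manifold of dimension $n\geq2$, and let $\mc N$ be the space of pairs $(g,\phi)$ of a Riemannian metric and a $g$-spinor of length one. Ammann, Weiss and Witt~\cite{aww} introduced the functional
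\[
\mc E(g,\phi)=\tfrac12\int_M|\na^g\phi|^2\,dv^g
\]
and its negative gradient flow, the \emph{spinor flow}. Their main theorem says that every $(g,\phi)\in\mc N$ is the initial value of a unique solution $(g_t,\phi_t)$ on a maximal interval $[0,T)$.

\medskip

This leaves open how large $T$ is and what goes wrong when it is finite. Schiemanowski~\cite{sc} showed on surfaces of genus at least one that the flow continues while $|\na^2\phi_t|$ is bounded. He and Wang~\cite{hw} proved this in every dimension. They also bounded $T$ from below in terms of the initial curvature, of $\na^2\phi$, and of integral norms of $[n/2]+1$ further derivatives of both. Collins and Phong~\cite{cp} treated flows with flux under bounds of the same order. To our knowledge these are the best results available. All of them involve $\na^2\phi$, which contains the Ricci tensor. We show that for $n\leq4$ the torsion
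\[
K(t)=\max_M|\na^{g_t}\phi_t|
\]
is enough. Below, $\mu$ denotes Perelman's entropy (see Section~\ref{noncoll}).

\begin{thmA}
Let $2\leq n\leq4$, let $(g,\phi)\in\mc N$, and let $K>0$ be an upper bound for $|\na^g\phi|$. If $n\leq3$ put $\bar\tau=\infty$. If $n=4$ choose $\bar\tau,\nu>0$ such that $\mu(g,\tau)\geq-\nu$ for $0<\tau\leq\bar\tau$. Then
\[
T>t_*:=c\min\{K^{-2},\bar\tau\},
\]
and for $0<t\leq t_*$
\[
|\na^{g_t}\phi_t|\leq CK,\qquad|\Ric^{g_t}|\leq CK/\sqrt t.
\]
The constants $c,C>0$ are universal if $n\leq3$, and depend only on $\nu$ if $n=4$.
\end{thmA}

No bound on the curvature or the injectivity radius of $g$ enters. For $n\leq3$ it follows that $K(t)^2\geq c/(T-t)$ whenever $T$ is finite. The next result has no hypothesis on the initial value at all.

\begin{thmB}
Suppose that $T<\infty$.

\noindent{\rm(i)} If $n\leq4$, then $\int_0^TK(t)^2\,dt=\infty$. In particular, the flow continues as long as $|\na\phi|$ is bounded.

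\noindent{\rm(ii)} In every dimension, $\int_0^T\max_M(|\Ric|+|\na\phi|^2)\,dt=\infty$.
\end{thmB}

Part (ii), a version of \v Se\v sum's theorem~\cite{se}, is the easy one. It already strengthens the criterion of~\cite{hw}, because $|\Ric|+|\na\phi|^2\leq C|\na^2\phi|$. Part (i) belongs to a family of extension problems in which the bounded quantity is too weak to control the Ricci tensor. Fine and Yao~\cite{fy} proved extension under bounded torsion for the hypersymplectic flow, whose defining $2$-forms are closed and have fixed periods. A recent preprint~\cite{oa1} proves that four-dimensional Ricci flows with bounded scalar curvature extend, and~\cite{oa2} gives a counterexample in high dimensions. These results do not apply to the spinor flow, and we do not use them.

\medskip

The difficulty in dimension four is that a bound on $\na\phi$ allows hyperk\"ahler bubbles of arbitrarily small size. We prove estimates that do not depend on this size. The energy is invariant under the group $\Sp(1)\times\Sp(1)$ acting on spinors, as observed in~\cite[Section~4.1]{aww}. The six associated Noether currents are $1$-forms. Their differentials determine the Ricci tensor, and they solve the heat equation up to exact forms and a quadratic error. We combine this with a gradient estimate for the heat equation on $1$-forms which is uniform on non-collapsed four-manifolds with bounded Ricci curvature (Corollary~\ref{heat}). That estimate rests on the work of Cheeger and Naber~\cite{cn}.

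\medskip

Round spheres show that the power of $K$ is optimal in Theorem~A and in Theorem~B\,(i). One would most like to have Theorem~A in all dimensions and with dimensional constants. This is impossible.

\begin{prpC}
Consider the estimate $|\na\phi_t|\leq CK$ for all $t<T$ with $t\leq c\min\{K^{-2},\bar\tau\}$, on closed spin $n$-manifolds.

\noindent{\rm(i)} If $n\geq4$, it does not hold with $\bar\tau=\infty$ and $c,C$ depending only on $n$.

\noindent{\rm(ii)} If $n\geq6$, it does not hold with $\bar\tau,\nu$ as in the four-dimensional case of Theorem~A and $c,C$ depending only on $n$ and $\nu$.
\end{prpC}

So for this estimate only $n=5$ remains undecided. Proposition~C does not produce singularities. We have not settled whether Theorem~B\,(i) or the lower bound for $T$ holds for $n\geq5$, nor whether the lower bound for $T$ by itself needs the entropy when $n=4$.

\section{The evolution equations}

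In this section we fix notation and derive the equations satisfied by the torsion. Our conventions for spinors are those of~\cite{aww}. In particular, $\la\cdot\,,\cdot\ra$ is the real inner product, and spinors are differentiated in time with the Bourguignon--Gauduchon connection.

\medskip

Indices refer to an orthonormal frame and are summed when repeated. We write $D$ for the Dirac operator, $\Delta=-\na^*\na$, and $A=\na\phi$. The symbol $*$ denotes universal products formed by contraction, Clifford multiplication and $\Spin_n$-equivariant endomorphisms, with coefficients polynomial in $\phi$. If $R_{lk}$ is the curvature of the spinor bundle, then
\begin{equation}\label{ricci}
R_{lk}\phi=\na_lA_k-\na_kA_l,\qquad e_l\cdot R_{lk}\phi=\tfrac12\Ric(e_k)\cdot\phi,\qquad\la A_k,\phi\ra=0.
\end{equation}
Thus $\Ric$ is linear in $\na A$. By the second Bianchi identity, $\na_lR_{lk}$ is linear in $\na\Ric$.

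\subsection{A perturbed Ricci flow}

Let $Y_j=-\la e_j\cdot\phi,D\phi\ra$. The Lichnerowicz formula gives
\begin{equation}\label{scal}
\scal=4\na_jY_j+A*A.
\end{equation}
He and Wang~\cite[Section~3]{hw} found that the metric component of $Q=-\operatorname{grad}\mc E$ equals $-\frac18\Ric+\frac18\mc L_Yg+A*A$. After pulling back by the diffeomorphisms generated by $-\frac18Y$ and speeding up time by the factor $16$, the spinor flow becomes
\begin{equation}\label{flow}
\dt g=-2\Ric+E,\quad E=A*A,\qquad\dt\phi=16\Delta\phi+\tfrac12dY\cdot\phi+A*A.
\end{equation}
These changes affect only the constants in Theorems~A and~B. Up to Section~\ref{sharp}, a \emph{flow} is a solution of~\eqref{flow}. The system is invariant under parabolic rescaling.

The variation of the spinor connection in a direction $h$ of the metric is $\frac14\sum_{i\neq j}\na_ih_{jk}\,e_i\cdot e_j$, see~\cite[Section~4.3]{aww}. For $h=-2\Ric$ this equals $\na_lR_{lk}$, so
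\begin{equation}\label{evolA}
\dt A_k=\na_k\dt\phi+(\na_lR_{lk})\phi+A*\na A+A*A*A.
\end{equation}
Insert $\Delta\phi=\na_lA_l$ and $(\na_lR_{lk})\phi=\na_l(\na_lA_k-\na_kA_l)-R_{lk}A_l$. Then~\eqref{evolA} becomes a linear homogeneous second order system for $A$, with coefficients polynomial in $\phi$, $A$ and $\Rm$. Its principal symbol at the unit covector $e_1$ is
\[
A\mapsto-(A-e_1\otimes A_1)-e_1\otimes\Bigl(16A_1-\tfrac12\sum_{j\geq2}\la e_j\cdot\phi,e_l\cdot A_l\ra\,e_1\cdot e_j\cdot\phi\Bigr).
\]
This map preserves the subspace $e_1\otimes\Sigma_n$ and induces $-1$ on the quotient. On the subspace it is $-16-\frac12\Pi$, where $\Pi$ is the orthogonal projection onto the span of the $e_1\cdot e_j\cdot\phi$, $j\geq2$. So the system is uniformly parabolic in the sense of Petrovskii, and interior Schauder estimates apply~\cite{ei}.

The pointwise form of the first variation of $\mc E$ in~\cite[Section~4.3]{aww}, together with the Lie derivative along $-2Y$, gives
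\[
\dt(|A|^2dv)=\bigl(-32|Q|^2+d^*(A*Q+A*A*A)\bigr)\,dv.
\]
Integrating by parts and absorbing $Q$, we get for every positive Lipschitz function~$u$
\begin{equation}\label{energy}
\int_Mu\,\dt(|A|^2dv)\leq C\int_M(|\na\log u|^2+|A|^2)\,|A|^2u\,dv.
\end{equation}

\subsection{Noether currents}

A skew-adjoint $\Spin_n$-equivariant endomorphism $J$ of $\Sigma_n$ is parallel in space and time and commutes with $R_{lk}$. It defines a real $1$-form $a_J=\la A,J\phi\ra$.

\begin{lem}\label{current}
The form $a=a_J$ satisfies $(da)_{lk}=\la R_{lk}\phi,J\phi\ra+A*A$ and $d^*a=-\la\Delta\phi,J\phi\ra$, and
\[
\dt a=d\la\dt\phi,J\phi\ra-d^*da+A*\na A+A*A*A.
\]
\end{lem}

\begin{proof}
The first two formulas follow by differentiation. For the third, pair~\eqref{evolA} with $J\phi$ and use
\[
\la(\na_lR_{lk})\phi,J\phi\ra=\na_l\la R_{lk}\phi,J\phi\ra+\la A_l,JR_{lk}\phi\ra-\la R_{lk}\phi,JA_l\ra.
\]
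The last two terms are of type $A*\na A$ by~\eqref{ricci}. The terms $\la A_k,J\dt\phi\ra$ and $\la\dt\phi,JA_k\ra$ are of type $A*\na A+A*A*A$ by~\eqref{flow}.
\end{proof}

Now let $n=4$ and write $\phi=\phi^++\phi^-$. Each of $\Sigma_4^\pm$ is a quaternionic line. We let $J$ range over the six endomorphisms which act by $i$, $j$ or $k$ on one summand and by zero on the other. If $\phi^\pm\neq0$, then $\phi^\pm$ and the three nonzero spinors $J\phi^\pm$ form an orthogonal real basis of $\Sigma_4^\pm$. Likewise, the $e_j\cdot\phi^\pm$ form an orthogonal real basis of $\Sigma_4^\mp$. All these spinors have length $|\phi^\pm|$. Hence the $1$-form $V_j=\la e_j\cdot\phi^+,\phi^-\ra$ has length $|\phi^+||\phi^-|$.

\begin{lem}\label{four}
Let $n=4$. Then

\noindent{\rm(i)} $|\Ric|\leq C\sum_J|da_J|+C|A|^2$;

\noindent{\rm(ii)} there is $c_0>0$ such that $|A|\leq C\sum_J|a_J|+C|\na V|$ wherever $|V|\leq c_0$;

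\noindent{\rm(iii)} $\dt\phi^\pm=(16+\frac12|\phi^\pm|^2)\Delta\phi^\pm+\phi^+*\phi^-*\na A+A*A$.
\end{lem}

\begin{proof}
For (i) and (ii) we may assume $|\phi^+|^2\geq\frac12$ at the given point. Since $R_{lk}\phi^+\perp\phi^+$, the numbers $\la R_{lk}\phi,J\phi\ra$ control $R_{lk}\phi^+$, and this controls $\Ric$ by~\eqref{ricci}. This gives (i). Next, $\la A^+,\phi^+\ra=-\la A^-,\phi^-\ra$ yields $|A^+|\leq C\sum|a_J|+C|V||A^-|$, and differentiating $V$ yields $|A^-|\leq C|\na V|+C|V||A^+|$. This gives (ii).

For (iii) split $Y=Y^++Y^-$ with $Y_j^\pm=-\la e_j\cdot\phi^\pm,D\phi^\pm\ra$. Modulo $A*A$,
\begin{align*}
dY^+\cdot\phi^+&=\na_iY^+_j\,e_i\cdot e_j\cdot\phi^++(\na_jY^+_j)\phi^+\\
&\equiv-|\phi^+|^2D^2\phi^++\la\phi^+,D^2\phi^+\ra\phi^+
=|\phi^+|^2\Delta\phi^+-\la\phi^+,\Delta\phi^+\ra\phi^+.
\end{align*}
Here we expanded $\na_iD\phi^+$ in the basis $e_j\cdot\phi^+$, and the scalar curvature cancels in the last step. Moreover $\la\phi^+,\Delta\phi^+\ra=-\la\phi^-,\Delta\phi^-\ra-|A|^2$ and $dY^-=\phi^-*\na A+A*A$. This proves (iii) for $\phi^+$. The other case is symmetric.
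\end{proof}

\subsection{Non-collapsing}\label{noncoll}

For a probability density $u=(4\pi\tau)^{-n/2}e^{-f}$, Perelman~\cite{pe} defines
\[
\mc F=\int_M(\scal+|\na f|^2)\,u\,dv,\qquad\mc W=\tau\mc F+\int_Mfu\,dv-n,\qquad\mu(g,\tau)=\inf_u\mc W.
\]
For fixed $g$, the function $\mu(g,\cdot)$ is bounded below on bounded intervals. Chen~\cite{ch} adapted Perelman's non-collapsing argument to perturbed Ricci flows. That argument involves a time integral of $|E|^2$, hence of $K^4$. The local energy inequality allows us to get by with $K^2$.

\begin{lem}\label{entropy}
There are $\eta_0,C>0$, depending only on $n$, with the following property. Suppose that $\int_{t_0}^{t_1}K^2\,dt\leq\eta_0$ and that $|\Ric|\leq\ell^{-2}$ on $M$ at time $t_1$. Put $\tau_0=\ell^2+t_1-t_0$. Then for all $x\in M$
\[
\log\bigl(\ell^{-n}\vol B_{t_1}(x,\ell)\bigr)\geq\mu(g_{t_0},\tau_0)-C\bigl(1+\tau_0K(t_0)^2\bigr).
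\]
\end{lem}

\begin{proof}
Let $\tau=\ell^2+t_1-t$. At time $t_1$ take $u$ proportional to $\exp(-n\tilde d/\ell)$, where $\tilde d$ is smooth, $|\tilde d-d(x,\cdot)|\leq\ell$ and $|\na\tilde d|\leq2$. By volume comparison,
\[
\tau\mc F\leq C,\qquad\mc W\leq\log(\ell^{-n}\vol B_{t_1}(x,\ell))+C\qquad\text{at }t=t_1.
\]
Solve $\dt(u\,dv)=-\Delta u\,dv$ backwards in time. Put $S=\Ric+\na^2f$, $S_\tau=S-g/2\tau$ and $I=\int|A|^2u$. Perelman's variation formulas give
\begin{align*}
\mc F'&=\int\bigl(2|S|^2-(E,S)\bigr)u\geq\int|S|^2u-CK^2I,\\
\mc W'&=\tau\int\bigl(2|S_\tau|^2-(E,S_\tau)\bigr)u\geq-CK^2\tau I.
\end{align*}
It therefore suffices to bound $m=\max_{[t_0,t_1]}\tau I$ by $C(1+\tau_0K(t_0)^2)$.

Since $\int|S|^2u\geq\mc F^2/n$, we have $(\tau\mc F)'\geq-CK^2m$ wherever $\tau\mc F\geq n$. Integrating backwards from $t_1$ gives $\tau\mc F\leq C(1+\eta_0m)$. Next, \eqref{scal} and an integration by parts give $\int|\na f|^2u\leq2\mc F+CI$, and in particular $-\mc F\leq CI$. Finally $\dt u=(\tr S-|\na f|^2-\frac12\tr E)u$, so~\eqref{energy} yields
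\[
I'\leq\int|S|^2u+CK^2\Bigl(I+\int|\na f|^2u\Bigr).
\]
Taking $\eta_0\leq1$, we obtain $(I-\mc F)'\leq CK^2(1+m)/\tau$. As $\tau$ is decreasing, integration from $t_0$ gives
\[
\tau I\leq C\tau_0K(t_0)^2+C(1+\eta_0m).
\]
For small $\eta_0$ the term containing $m$ is absorbed.
\end{proof}

\section{Local regularity}

Here we estimate the flow at the scale on which the metric is almost Euclidean. The dimension is arbitrary.

\medskip

If $n\geq4$, let $r(x)$ be the minimum of $1$ and the $C^1$ harmonic radius at $x$, as defined in~\cite[Section~2.2]{cn}. If $n\leq3$, put $r\equiv1$. In both cases $r(y)\geq r(x)/2$ when $d(x,y)\leq r(x)/4$. For a tensor or spinor $S$ and a positive function $\omega$ we write
\[
S=O(\omega)\quad\text{if}\quad|\na^kS|\leq C_k\,\omega\,r^{-k}\ \text{ for all }k\geq0.
\]
We use the following two results.

\smallskip

\noindent(a) (Anderson~\cite{an}) There is $\eta=\eta(n)>0$ such that $|\Ric|\leq1$, $s\leq\eta$ and $\vol B(x,s)\geq(1-\eta)\vol B^{\R^n}(s)$ imply $r(x)\geq\eta s$.

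\smallskip

\noindent(b) (He--Wang~\cite[Theorems~1.1 and~1.2, Section~5]{hw}) If $|\Rm|+|\na A|+|A|^2\leq\rho^{-2}$ on $B_t(x,\rho)\times[t-\rho^2,t]$, then $|\na^k\Rm|+|\na^{k+1}A|\leq C_k\rho^{-2-k}$ at $(x,t)$. A flow on $[0,T)$ with $T<\infty$ and $|\na A|$ bounded extends beyond $T$.

\smallskip

The estimates in (b) are stated in~\cite{hw} for $L^2$-averages. The pointwise form follows from the volume-normalised local Sobolev inequality~\cite{sal}, which needs no lower volume bound.

\begin{lem}\label{local}
Consider a flow on $[-1,0]$ with $|\Ric|\leq1$ and $|A|\leq\epsilon\leq1$, and define $r$ by means of $g_0$. There is $\delta=\delta(n)>0$ such that on $M\times[-\delta,0]$
\[
\Rm=O(r^{-2}),\qquad A=O(\epsilon),\qquad\Ric=O(1),\qquad\dt g=O(1),
\]
and the function $r$ of $g_t$ is comparable to that of $g_0$. All constants depend only on $n$ and the order of differentiation.
\end{lem}

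\begin{proof}
We have $e^{-C|t|}g_0\leq g_t\leq e^{C|t|}g_0$. If $n\geq4$, balls of radius $cr$ have almost Euclidean volume, and for small $\delta$ this property passes between any two times in $[-3\delta,0]$. So (a) gives the last assertion.

Let $P=|\Rm|+|\na A|$ and $w=\min\{r^2,t+3\delta\}$. We claim that $wP\leq C$ on $M\times[-3\delta,0]$. If not, take a sequence of flows with $\sup wP\to\infty$. Choose points at which $wP$ is at least half its supremum, and rescale so that $P=1$ there. Then $P\leq8$ on backward parabolic balls whose radii tend to infinity, and $|\Ric|+|A|\to0$. By (b), $\na\Rm$ and $\na^2A$ are bounded near the base points, so $\na A\to0$ by interpolation. Also $\Rm\to0$. For $n\leq3$ this holds because $\Ric\to0$, and for $n\geq4$ because the harmonic radii at the base points tend to infinity. This contradicts $P=1$.

By (b), $\Rm$ and $\na A$ are $O(r^{-2})$ on $[-2\delta,0]$. So on parabolic balls of radius $cr$, in normal coordinates and after rescaling to unit size, the linear system~\eqref{evolA} has coefficients bounded in every $C^k$. For $n\leq3$ we first pull back by the exponential map. Interior estimates give $A=O(\epsilon)$ on $[-\frac32\delta,0]$. Then $\dt\Ric=\Delta\Ric+\Rm*\Ric+O(r^{-2})$, and interior estimates give $\Ric=O(1)$ on $[-\delta,0]$.
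\end{proof}

The same passage from a parabolic equation to an improved bound at the curvature scale is used for the Ricci flow in~\cite{bz}.

\begin{proof}[Proof of Theorem~B\,{\rm(ii)}]
Suppose that $\Lambda(t)=\max_M(|\Ric|+|A|^2)$ is integrable on $[0,T)$. Then $g_t$ converges uniformly as $t\to T$. Hence all sufficiently small balls have almost Euclidean volume, uniformly in $t$. By (a), $r\geq c$ for every metric $\lambda g_t$ with $\lambda\geq\max\{1,\Lambda(t)\}$.

If $\Lambda$ is unbounded, choose $t_i\to T$ with $\Lambda_i=\Lambda(t_i)=\max_{[0,t_i]}\Lambda\to\infty$. After rescaling by $\Lambda_i$, Lemma~\ref{local} bounds $\dt\Ric$ and $\dt A$. Thus the integral of $\Lambda$ over $[t_i-\Lambda_i^{-1},t_i]$ is bounded away from zero, which contradicts integrability. So $\Lambda$ is bounded. After a fixed rescaling, Lemma~\ref{local} now bounds $\na A$ up to time $T$, and the flow extends by (b).
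\end{proof}

\section{One-forms on four-manifolds with bounded Ricci curvature}\label{static}

This section concerns a single closed Riemannian four-manifold satisfying
\begin{equation}\label{standing}
|\Ric|\leq1,\qquad\vol B(x,1)\geq\kappa\ \text{ for all }x,\qquad\Rm=O(r^{-2}),\qquad\Ric=O(1).
\end{equation}
Constants depend only on $\kappa$ and on those implicit in~\eqref{standing}. They do not depend on $\inf r$.

\medskip

We use the standard consequences of the first two conditions~\cite{cc,ly,sal}. Balls of radius $s\leq10$ have volume comparable to $s^4$, and volumes grow at most exponentially. The Sobolev, Poincar\'e and mean value inequalities hold, and there are cut-off functions with bounded gradient and Laplacian. For bounded $s$ the scalar heat kernel is at most $CG_s$, where
\[
G_s(x,y)=s^{-2}\exp(-d(x,y)^2/Cs)
\]
and the constant in the exponent may change from line to line. If $v,F\geq0$, $\sigma\leq1$ and $\Delta v\geq-F$ weakly on $B(x,2\sigma)$, then
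\begin{equation}\label{green}
v(y)\leq C\fint_{B(x,2\sigma)}v+C\int_{B(x,2\sigma)}d(y,z)^{-2}F(z)\,dz\qquad\text{for }y\in B(x,\sigma).
\end{equation}
Cheeger and Naber~\cite[Theorem~1.13 of the arXiv version]{cn} proved
\begin{equation}\label{cn}
\int_{B(x,1)}|\Rm|^2\leq C,\qquad\vol\bigl(\{r\leq s\}\cap B(x,1)\bigr)\leq Cs^4.
\end{equation}
By covering, the same holds on larger balls of bounded radius. Summing over dyadic level sets of $r$, and then over dyadic annuli, we obtain for $0\leq p<4$ and bounded $s$
\begin{equation}\label{morrey}
\int_{B(x,s)}r^{-p}\leq Cs^{4-p},\qquad\int_MG_s(x,\cdot)\,r^{-p}\leq C(s+r(x)^2)^{-p/2}.
\end{equation}

\subsection{Summability of the curvature}

By~\eqref{cn}, the $L^2$-norms of $\Rm$ on dyadic annuli are square summable. We need them to be summable. The tool is a refined Kato inequality, as in~\cite{bkn}.

\begin{lem}\label{sum}
Let $d=d(x,\cdot)$, $\sigma\leq1$ and $B_j=B(x,2^{-j}\sigma)$. Then
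\[
\int_{B(x,2)}\bigl((d^{-2}+r^{-2})|\Rm|+d^{-1}|\na\Rm|\bigr)\leq C,\qquad\sum_{j\geq1}\|\Rm\|_{L^2(B_j\setminus B_{j+1})}\leq C.
\]
\end{lem}

\begin{proof}
Choose the frame so that $\na|\Rm|$ is parallel to $e_1$. The second Bianchi identity and its contraction express $\na_1\Rm$ through $\na\Ric$ and the $\na_i\Rm$ with $i\geq2$. Hence
\[
|\na\Rm|^2\leq C\bigl(|\na\Rm|^2-|\na|\Rm||^2\bigr)+C|\na\Ric|^2.
\]
Put $U=(1+|\Rm|^2)^{1/2}$. From $\Delta\Rm=\Rm*\Rm+O(r^{-2})$ and $\na\Ric=O(r^{-1})$ we get
\[
\Delta U\geq c\,U^{-1}|\na\Rm|^2-C|\Rm|^2-Cr^{-2}.
\]
Integrating against a cut-off function gives $\int_{B(x,3)}U^{-1}|\na\Rm|^2\leq C$. So $w=U^{1/2}$ is bounded in $W^{1,2}(B(x,3))$.

Let $\omega$ be $d^{-1}$ or $r^{-1}$. Both are bounded in weak $L^4$, so $\int_\Omega\omega^2\leq C(\vol\Omega)^{1/2}$ for $\Omega\subset B(x,3)$. For $v\geq0$ supported in $B(x,3)$, apply the Sobolev inequality to the truncations $\min\{(v-2^k)_+,2^k\}$ and sum over $k\in\mathbb Z$. This gives the Hardy inequality
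\[
\int\omega^2v^2\leq C\sum_k4^k\vol\{v\geq2^k\}^{1/2}\leq C\int(|\na v|^2+v^2).
\]
Taking for $v$ a cut-off of $w$ yields $\int_{B(x,2)}\omega^2U\leq C$. The bound for $d^{-1}|\na\Rm|$ follows by Cauchy--Schwarz. Finally, the Sobolev inequality with a cut-off gives
\[
\|\Rm\|_{L^2(B_j\setminus B_{j+1})}\leq\|w\|^2_{L^4(B_j\setminus B_{j+1})}\leq C\int_{B_{j-1}\setminus B_{j+2}}(|\na w|^2+d^{-2}w^2),
\]
and the right hand side is summable.
\end{proof}

\subsection{A Poincar\'e inequality near bubbles}

On a ball which is much larger than the harmonic radius at its centre, no $1$-form is almost parallel. A global Poincar\'e inequality for $1$-forms on the same class of manifolds was obtained by Honda and Mondino~\cite{hm}.

\begin{lem}\label{poincare}
There is $L\geq1$ such that for $Lr(x)\leq s\leq1/L$ every $1$-form $u$ satisfies
\[
\fint_{B(x,s)}|u|\leq Ls\fint_{B(x,s)}|\na u|.
\]
\end{lem}

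\begin{proof}
Otherwise we find, after rescaling, unit balls $B(x_i,1)$ on which $\Ric\to0$, the harmonic radius at $x_i$ tends to zero, $\fint|u_i|=1$ and $\fint|\na u_i|\to0$. By~\eqref{cn} and~\cite{an}, a subsequence converges to a ball in a Ricci-flat orbifold with isolated singularities, in $C^{1,\alpha}$ away from the singular points. The centre is singular, by volume convergence and Anderson's theorem. Its tangent cone is $\R^4/\Gamma$, where $\Gamma\neq1$ acts freely on $S^3$.

The scalar Poincar\'e inequality gives $|u_i|\to1$ in $L^1$. So on the regular part a subsequence of the $u_i$ converges in $L^1_{\rm loc}$ to a parallel $1$-form of length one. Passing to the tangent cone, we get a nonzero vector fixed by $\Gamma$, which is impossible.
\end{proof}

\subsection{Gradient estimates}

We now combine the two lemmas by an induction over scales.

\begin{prop}\label{gradient}
Let $\sigma\leq1$ and $\bar r=\min\{r,\sigma\}$. Let $u$ be a smooth $1$-form on $B(x,\sigma)$ with
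\[
|\Delta u|\leq\beta\bar r^{-1/2},\qquad|\Delta\na u|\leq C_0|\Rm||\na u|+\beta\bar r^{-3/2}.
\]
Then $|\na u|(x)\leq Cb$, where $b=\fint_{B(x,\sigma)}|\na u|+\beta\sigma^{1/2}$ and $C$ may also depend on $C_0$.
\end{prop}

\begin{proof}
We may assume $\sigma\leq1/L$. Note that the first estimate in~\eqref{morrey} holds for $\bar r$ if $s\leq2\sigma$. Put
\[
s_k=2^{-k}\sigma,\quad B_k=B(x,s_k),\quad m_k=s_k^{-1}\sup_{B_k}|u|,\quad\theta_k=\|\Rm\|_{L^2(B_k\setminus B_{k+1})}.
\]
Suppose first that $s_1\geq Lr(x)$, and let $k_0$ be the largest $k$ with $s_k\geq Lr(x)$. Apply~\eqref{green} to $|u|$ and then use Lemma~\ref{poincare}. This gives
\begin{equation}\label{mk}
m_k\leq C\fint_{B_{k-1}}|\na u|+Cb\qquad(1\leq k\leq k_0).
\end{equation}
In particular $m_k\leq Cb$ for $1\leq k\leq\min\{3,k_0\}$. The Caccioppoli inequality gives
\begin{equation}\label{cacc}
\Bigl(\fint_{B_j}|\na u|^2\Bigr)^{1/2}\leq C(m_{j-1}+b)\qquad(j\geq1).
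\end{equation}
Applying~\eqref{green} to $|\na u|$, we find for $y\in B_3$
\[
|\na u|(y)\leq Cb+C\int_{B_2}d(y,z)^{-2}|\Rm||\na u|\,dz.
\]
Let $4\leq k\leq k_0$ and average over $y\in B_{k-1}$. The average of $d(y,z)^{-2}$ is at most $C(s_k+d(x,z))^{-2}$. Use Cauchy--Schwarz and~\eqref{cacc} on each annulus. With~\eqref{mk} and Lemma~\ref{sum} we obtain
\[
m_k\leq Cb+C\sum_{j=2}^{k-1}\theta_jm_{j-1}+C\sum_{j\geq k}4^{k-j}\theta_jm_{j-1}.
\]
For $j\geq k$ we have trivially $m_{j-1}\leq2^{j-k}m_{k-1}$. With $\Theta_k=\sum_{j\geq k}2^{k-j}\theta_j$ this yields
\[
m_k\leq Cb+C\sum_{j=2}^k\Theta_jm_{j-1}.
\]
Since $\sum_k\Theta_k\leq2\sum_j\theta_j\leq C$, the discrete Gronwall inequality gives $m_{k_0}\leq Cb$.

Let $s=\bar r(x)/8$. By~\eqref{cacc} with $j=k_0+1$ we conclude that $\fint_{B(x,s)}|\na u|\leq Cb$. If instead $s_1<Lr(x)$, this bound is immediate, because $s\geq c\sigma$. On $B(x,s)$ we have $\Delta|\na u|\geq-Cs^{-2}|\na u|-C\beta s^{-3/2}$, and the mean value inequality finishes the proof.
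\end{proof}

Let $\Delta_H=dd^*+d^*d$, and let $P_s=e^{-s\Delta_H}$ be the heat semigroup on $1$-forms.

\begin{cor}\label{heat}
For every $1$-form $f$ and $0<s\leq1$,
\[
|\na P_sf|(x)\leq Cs^{-1/2}\int_MG_s(x,\cdot)\,|f|.
\]
\end{cor}

\begin{proof}
Put $\sigma=\sqrt s$, and let $m$ be the integral on the right. As $\Delta_H=-\Delta+\Ric$, Kato's inequality gives $|P_tf|\leq Cm$ on $B(x,3\sigma)\times[s/2,s]$. The time derivatives of $P_tf$ solve the same equation. So the local energy estimates and the parabolic mean value inequality give, for $u=P_sf$,
\[
|\Delta_H^ju|\leq Cm\sigma^{-2j}\qquad\text{on }B(x,2\sigma),\quad j=0,1,2.
\]
Interior elliptic estimates on balls of radius $c\bar r$ give $|\na\Delta_Hu|\leq Cm\sigma^{-2}\bar r^{-1}$ on $B(x,\sigma)$. Moreover
\[
\Delta\na u=-\na\Delta_Hu+\Rm*\na u+\na\Ric*u.
\]
Thus Proposition~\ref{gradient} applies with $\beta=Cm\sigma^{-3/2}$. The Caccioppoli inequality gives $\fint_{B(x,\sigma)}|\na u|\leq Cm/\sigma$, so $b\leq Cm/\sigma$.
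\end{proof}

\section{Existence time and continuation}

In this section we prove Theorem~A and Theorem~B\,(i).

\subsection{The a priori estimate}

\begin{prop}\label{apriori}
Let $n\leq4$ and consider a flow on $[-1,0]$ with $|\Ric|\leq1$ and $|A|\leq\epsilon\leq1$. If $n=4$, assume that $\vol B_0(x,1)\geq\kappa$ for all $x$. Then at time $0$

\noindent{\rm(i)} $|\Ric|\leq C\epsilon$;

\noindent{\rm(ii)} $|A|(x)\leq C\fint_{B(x,\sigma)}|A|+C\epsilon\sigma^{1/2}$ for all $x\in M$ and $0<\sigma\leq1$.

\noindent The constant $C$ is universal if $n\leq3$, and depends only on $\kappa$ if $n=4$.
\end{prop}

\begin{proof}
If $n\leq3$, Lemma~\ref{local} gives $|\na A|\leq C\epsilon$, and both claims follow. Let $n=4$. By Lemma~\ref{local}, every $g_t$ with $t\in[-\delta,0]$ satisfies~\eqref{standing}, with $\kappa$ reduced by a fixed factor. We identify the spinor bundles at different times by parallel transport along the path $g_t$. Since $\dt g=O(1)$, the metrics at times $t$ and $t_0$ differ by $O(|t-t_0|)$ and the connections by $O(|t-t_0|r^{-1})$. So if $S=O(\omega)$, replacing $g_t$ by $g_{t_0}$ in $\Delta S$ or $d^*dS$ costs $O(|t-t_0|\,\omega r^{-2})$. We call this \emph{freezing} the metric at $t_0$.

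\medskip

\emph{Step 1: $\phi^+\otimes\phi^-=O(r)$.} We have $|V|\leq1$ and $|\na V|\leq C$. Where $r$ is small, Lemma~\ref{poincare} for $g_t$, with $s$ comparable to $Lr(x)$, gives $|V|(x)\leq Cr(x)$. Elsewhere this bound is trivial. The bounds on the derivatives follow from $A=O(\epsilon)$.

\medskip

\emph{Step 2: $\Delta\phi$ and $\dt\phi$ are $O(\epsilon r^{-1/2})$ on $[-\delta/4,0]$.} Let $\psi=\Delta\phi$, so that $\psi=O(\epsilon r^{-1})$. Step~1 and Lemma~\ref{four}\,(iii) give
\begin{equation}\label{chiral}
\dt\phi^\pm=(16+\tfrac12|\phi^\pm|^2)\psi^\pm+O(\epsilon).
\end{equation}
Take the divergence of~\eqref{evolA}. The curvature of any connection satisfies $\na_k\na_lR_{lk}=0$, so $\na_k((\na_lR_{lk})\phi)=\na\Ric*A$. It follows that
\[
\dt\psi^\pm=\Delta\dt\phi^\pm+O(\epsilon r^{-2})=(16+\tfrac12|\phi^\pm|^2)\Delta\psi^\pm+O(\epsilon r^{-2}).
\]
Now $\psi$ is the sum of the four spinors $|\phi^\pm|^2\psi^\pm$ and $|\phi^\mp|^2\psi^\pm$. By Step~1, $|\phi^+|^2|\phi^-|^2\Delta\psi=O(\epsilon r^{-1})$. Hence each of these spinors $\zeta$ satisfies
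\[
(\dt-\lambda\Delta)\zeta=O(\epsilon r^{-2}),
\]
with $\lambda=\frac{33}2$ for the first pair and $\lambda=16$ for the second. Freezing at $t_0\in[-\delta/2,0]$ adds a term $O(|t-t_0|\epsilon r^{-3})$. By Duhamel's formula, Kato's inequality and~\eqref{morrey},
\[
|\zeta|(x,t_0)\leq C\epsilon+C\epsilon\int_0^{\delta/2}\frac{ds}{s+r(x)^2}\leq C\epsilon\,r(x)^{-1/2}.
\]
Interior estimates at scale $r$ give $\zeta=O(\epsilon r^{-1/2})$ on $[-\delta/4,0]$. With~\eqref{chiral} this proves the claim.

\medskip

\emph{Step 3: at time $0$ and for every $x$,}
\begin{equation}\label{dini}
\int_{B(x,1)}d(x,\cdot)^{-3}|\na A|\leq C.
\end{equation}
Commuting derivatives and using Step~2,
\[
\Delta A_k=\na_k\Delta\phi+(\na_lR_{lk})\phi+\Rm*A=\Rm*A+O(r^{-3/2}).
\]
Differentiating once more gives $\Delta|\na A|\geq-CF$, where
\[
F=r^{-1}|\Rm|+|\na\Rm|+r^{-5/2}.
\]
Apply~\eqref{green} with $\sigma=1$, multiply by $d(x,y)^{-3}$ and integrate over $y\in B(x,1)$. We have $\int_{B(x,2)}|\na A|\leq C$ by~\eqref{morrey}, and
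\[
\int_{B(x,1)}d(x,y)^{-3}d(y,z)^{-2}\,dy\leq Cd(x,z)^{-1}.
\]
So the integral in~\eqref{dini} is at most $C+C\int_{B(x,2)}d(x,\cdot)^{-1}F$. This is bounded by Lemma~\ref{sum} and~\eqref{morrey}.

\medskip

\emph{Step 4: proof of} (i). By~\eqref{evolA} and Step~2 we have $\dt A=O(r^{-3/2})$. Therefore
\[
|\na A|(\cdot,-s)\leq|\na A|(\cdot,0)+Csr^{-5/2}\qquad(0\leq s\leq\delta/4).
\]
Let $a=a_J$, so that $a=O(\epsilon)$. Freeze the equation of Lemma~\ref{current} at time $0$ and apply $d$. The exact term drops out, and we get $(\dt+\Delta_H)da=df$ with
\[
|f|(\cdot,-s)\leq C\epsilon\bigl(|\na A|(\cdot,0)+1+sr^{-5/2}\bigr).
\]
Since $d$ commutes with $\Delta_H$,
\[
da(0)=dP_{\delta/4}\,a(-\delta/4)+\int_0^{\delta/4}dP_sf(-s)\,ds.
\]
Corollary~\ref{heat} and~\eqref{morrey} now give
\[
|da|(x,0)\leq C\epsilon+C\epsilon\int_0^1s^{-3/4}\,ds+C\epsilon\int_M\Bigl(\int_0^1s^{-1/2}G_s(x,y)\,ds\Bigr)|\na A|(y,0)\,dy.
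\]
The inner integral is at most $Cd(x,y)^{-3}e^{-d(x,y)^2/C}$. The contribution of $B(x,1)$ is bounded by~\eqref{dini}. That of its complement is bounded by~\eqref{morrey} and the exponential bound on volume growth. Thus $|da_J|\leq C\epsilon$, and Lemma~\ref{four}\,(i) gives (i).

\medskip

\emph{Step 5: proof of} (ii). We work at time $0$. Interpolating between $|da|\leq C\epsilon$ and $|\na^2da|\leq C\epsilon r^{-3}$ on balls of radius $cr^{3/2}$ gives $|\na da|\leq C\epsilon r^{-3/2}$. By Lemma~\ref{current} and Step~2, $d^*a=O(\epsilon r^{-1/2})$. Hence $|\Delta a|\leq C\epsilon r^{-3/2}$, and~\eqref{green} and~\eqref{morrey} give
\[
|a_J|(x)\leq C\fint_{B(x,\sigma)}|a_J|+C\epsilon\sigma^{1/2}.
\]
Step~2 also gives $\Delta V=O(\epsilon r^{-1/2})$. Further,
\[
\Delta\na V=\na\Delta V+\Rm*\na V+\na\Ric*V,
\]
where $\na\Ric=O(\epsilon r^{-2})$ by~\eqref{ricci} and $V=O(r)$ by Step~1. So Proposition~\ref{gradient} applies with $\beta=C\epsilon$ and gives
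\[
|\na V|(x)\leq C\fint_{B(x,\sigma)}|\na V|+C\epsilon\sigma^{1/2}.
\]
Both $|a_J|$ and $|\na V|$ are at most $C|A|$. If $|V|(x)\leq c_0$, then (ii) follows from Lemma~\ref{four}\,(ii). Otherwise $r(x)\geq c$ by Step~1. Then $|\na A|\leq C\epsilon$ on a ball of definite size about $x$, and (ii) is clear.
\end{proof}

\subsection{Proof of the theorems}

Both remaining statements follow from the next proposition. Let $\eta_0$ be as in Lemma~\ref{entropy}.

\begin{prop}\label{core}
Let $n\leq4$, $K>0$ and $0<\bar\tau\leq\infty$. Consider a maximal flow on $[0,T)$ with $K(0)\leq K$. If $n=4$, assume that $\vol B_t(x,\ell)\geq\kappa\ell^4$ for all $x$ whenever
\[
\ell^2\leq t\leq\min\{K^{-2},\bar\tau\},\qquad\max_M|\Ric^{g_t}|\leq\ell^{-2},\qquad\int_0^tK(s)^2\,ds\leq\eta_0.
\]
Then the conclusions of Theorem~A hold, with constants that are universal if $n\leq3$ and depend only on $\kappa$ if $n=4$.
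\end{prop}

\begin{proof}
Rescale so that $K=1$. Let $N\geq2$ and $\eta\leq\min\{1,\eta_0\}$ be constants to be chosen, and put $t_*=\min\{\eta N^{-2},\bar\tau\}$. The constants $C$ below do not depend on $N$ or $\eta$. Suppose that $0<t_1\leq t_*$, $t_1<T$, and $|A|\leq N$ on $[0,t_1]$.

Let $\Lambda$ be the larger of $1$ and the maximum of $t|\Ric|$ on $M\times[0,t_1]$. Given $t\in(0,t_1]$, put $\ell^2=t/2\Lambda$. Then $|\Ric|\leq\ell^{-2}$ on $[t-\ell^2,t]$. After rescaling by $\ell^{-2}$, Proposition~\ref{apriori} applies with $\epsilon=N\ell\leq1$. Part (i) gives
\[
t|\Ric^{g_t}|\leq CtN/\ell\leq CN\sqrt{\Lambda t}\leq C\sqrt{\Lambda\eta}.
\]
We fix $\eta$ so small that this forces $\Lambda=1$. Then $|\Ric|\leq CN/\sqrt t$ on $(0,t_1]$. So $\int_0^{t_1}\max|\dt g|\,dt\leq C$, and the metrics $g_t$, $t\leq t_1$, are uniformly equivalent.

Suppose now that $|A|(x,t_1)=N$, and let $\ell^2=t_1/2$. Proposition~\ref{apriori}\,(ii) with a small fixed $\sigma$, together with volume comparison, gives
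\[
N^2\leq C\fint_{B_{t_1}(x,\ell)}|A|^2\,dv^{g_{t_1}}.
\]
Apply~\eqref{energy} with $u=\exp(-n\,d_{t_1}(x,\cdot)/\ell)$. On $[0,t_1]$ we have $|\na\log u|^2+|A|^2\leq C/t_1$. By Gronwall's inequality and volume comparison at time $t_1$,
\[
\int_M|A|^2u\,dv^{g_{t_1}}\leq C\int_Mu\,dv^{g_0}\leq C\vol B_{t_1}(x,\ell).
\]
Hence $N^2\leq C$. We fix $N$ larger than this allows. By continuity, $|A|<N$ and $|\Ric|\leq CN/\sqrt t$ for all $t<T$ with $0<t\leq t_*$. Theorem~B\,(ii) now shows that $T>t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For $n\leq3$ this is Proposition~\ref{core}. For $n=4$ we apply that proposition with $\bar\tau/2$ in place of $\bar\tau$. Its hypothesis holds with $\kappa=e^{-\nu-C}$ by Lemma~\ref{entropy}, since $\tau_0=t+\ell^2$ satisfies $\tau_0\leq\bar\tau$ and $\tau_0K^2\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~B\,{\rm(i)}]
Suppose that $T$ and $\int_0^TK^2\,dt$ are finite. Choose $t_0<T$ with $\int_{t_0}^TK^2\,dt\leq\eta_0$. Lemma~\ref{entropy} gives a single $\kappa>0$ such that $\vol B_t(x,\ell)\geq\kappa\ell^n$ whenever $t_0<t<T$, $\ell\leq1$ and $|\Ric^{g_t}|\leq\ell^{-2}$. Apply Proposition~\ref{core} with any initial time $t\in[t_0,T)$, with $K=1+K(t)$ and $\bar\tau=1$. We obtain
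\[
(1+K(t))^2\geq\frac c{T-t},
\]
with $c$ independent of $t$. This contradicts the integrability of $K^2$.
\end{proof}

\section{Sharpness}\label{sharp}

We return to the spinor flow in its original gauge and time parameter.

\begin{example*}
Let $\phi$ be a unit Killing spinor on a round sphere $S^n$, $n\geq3$, with $\na_X\phi=\lambda X\cdot\phi$. By~\cite[Section~4.2]{aww}, $Q=(-\frac14(n-2)\lambda^2g,0)$. So the flow shrinks the sphere homothetically, and
\[
K(t)^2=\frac{4n}{(n-2)(T-t)}.
\]
For $n=3,4$ the lower bound for $T$ in Theorem~A is therefore attained up to a constant, and the exponent $2$ in Theorem~B\,(i) cannot be lowered.
\end{example*}

\begin{proof}[Proof of Proposition~C]
Suppose that the estimate holds. Let $(M,g)$ be closed with a parallel unit spinor $\phi$, and let $v\in C^\infty(M)$. Consider the initial values $(g,\phi^\lambda)$ with
\[
\phi^\lambda=(1+\lambda^2|dv|^2)^{-1/2}(\phi+\lambda\,dv\cdot\phi).
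\]
The pair $(0,dv_t\cdot\phi)$ with $v_t=e^{t\Delta}v$ solves the spinor flow linearised at $(g,\phi)$. Indeed, $\Delta(dv\cdot\phi)=d\Delta v\cdot\phi$, and the variation of $Y$ vanishes because $D(dv\cdot\phi)=-(\Delta v)\phi$. As the metric component is zero, this pair also solves the linearisation of the strongly parabolic gauged flow of~\cite[Section~5.1]{aww}. Solutions of the gauged flow depend smoothly on their initial values. So for fixed $t$ and $\lambda\searrow0$ the flow exists up to time $t$, and $\max|\na\phi^\lambda_t|=\lambda\max|\na^2v_t|+o(\lambda)$. The assumed estimate therefore implies
\begin{equation}\label{hess}
\sup|\na^2e^{t\Delta}v|\leq C\sup|\na^2v|\qquad(0<t\leq c\bar\tau).
\end{equation}
Taking products with a fixed flat torus, we see that~\eqref{hess} holds on hyperk\"ahler $K3$-surfaces in case (i). In case (ii) it holds, with $\bar\tau=1$ and uniform constants, on any family of Calabi--Yau threefolds with diameter bounded above and volume bounded below. Indeed, such a family has a uniform Sobolev constant and hence a uniform $\nu$.

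In case (i), let $Z$ be the Taub--NUT space. By Foscolo~\cite{fo}, it is a smooth pointed limit of rescaled hyperk\"ahler $K3$-surfaces. Let $x:Z\to\R^3$ be the hyperk\"ahler moment map, and put $\varrho=|x|$, $u=x_1$ and $\alpha=1$.

In case (ii), let $Z$ be the cone $\{\sum z_i^2=0\}\subset\mathbb C^4$ with its Stenzel metric. Smooth quintic threefolds degenerating to a nodal one, with their Ricci-flat metrics in the hyperplane class, have fixed volume and converge to a compact space~\cite{rz}. By Hein and Sun~\cite{hs}, its tangent cone at a node is $Z$. So $Z$ is a pointed limit of rescalings of these threefolds by factors tending to infinity. Let $\varrho$ be the distance to the vertex, and put $u=\operatorname{Re}z_1$ and $\alpha=\frac32$.

In both cases the convergence is smooth on the regular set and the heat kernels converge~\cite{di}. Hence~\eqref{hess} holds on the regular set of $Z$ for all $t>0$ and all smooth $v$ compactly supported there. The function $u$ is harmonic, and $|\na u|$ is not constant. For $\varrho\geq1$ and $j\leq2$ we have $|\na^ju|\leq C\varrho^{\alpha-j}$ and $|\na^j\varrho|\leq C\varrho^{1-j}$.

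Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $1\leq R<R'$ put
\[
v=\bigl(\chi(\varrho/R')-\chi(\varrho/R)\bigr)u,\qquad\text{so that}\quad|\na^2v|\leq CR^{\alpha-2}.
\]
Since $u$ is harmonic of polynomial growth, $e^{t\Delta}u=u$. Thus $e^{t\Delta}v\to u-e^{t\Delta}(\chi(\varrho/R)u)$ as $R'\to\infty$. The last term tends to zero as $t\to\infty$, because $Z$ has infinite volume. Both limits are locally smooth on the regular set, by interior estimates. So~\eqref{hess} gives $|\na^2u|\leq CR^{\alpha-2}$ for every $R\geq1$. Hence $\na^2u=0$, a contradiction.
\end{proof}

\end{document}
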